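# Isospectrality of Multidimensional Quantum Cat Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cat maps related by a feline similarity transformation have the same quantum spectra. We study the converse for diagonalizable ergodic cat maps with any number of degrees of freedom. Two such maps are isospectral for a set of odd $N=1/2\pi\hbar$ of positive upper density exactly when they have the same characteristic polynomial. They are isospectral for every odd $N$ exactly when, in addition, the Cayley forms of their iterates are equivalent at every odd prime, and an explicit finite list of these conditions suffices. With one degree of freedom, isospectrality for all $N$ is the same as conjugacy modulo every integer. With two or more it is not: we exhibit arbitrarily large families of loxodromic maps that have identical spectra for every $N$ and are pairwise non-conjugate modulo a power of 3.

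## 1 Introduction

The trace formula ties the spectrum of a quantized map to the periodic orbits of the classical one. It is therefore natural to ask how much of the classical map can be read back from the spectrum. Cat maps are a good place to ask, because their trace formula is exact [2, 3].

Rivas, Saraceno and Ozorio de Almeida [1] extended the quantization and the exact trace formula to $L$ degrees of freedom, using the Cayley parametrization of symplectic matrices. They also proved feline invariance: maps conjugated by a quantizable integer symplectic matrix have the same quasi-energies. This sufficient condition is not necessary. The propagator depends only on a residue of the matrix, so conjugacy modulo every integer is already enough [4, 5].

Several neighbouring questions have been answered.

- For $L=1$, Funar [6] constructed non-conjugate matrices that are conjugate in every congruence quotient. He also showed that quantum invariants of the mapping torus determine the trace.
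- Baake, Roberts and Weiss [7] classified $2\times2$ matrices up to linear conjugacy on all rational lattices.
- Bakker and Martins Rodrigues [8] characterized profinite conjugacy in higher dimensions by Bowen–Franks modules.
- Fried [9] recovered a reciprocal polynomial from its cyclic resultants, which here count all the periodic points.
- Gauss sums are known to classify finite linking forms [10, 11], and they give the character of the finite Weil representation [12, 13].

To our knowledge, no necessary and sufficient condition for the isospectrality of quantum cat maps has been given. Providing one is the purpose of this paper.

Section 2 collects the classical objects. In section 3 we rederive the trace formula with its phase fixed, since the phases carry information that we need. Section 4 shows that any positive proportion of the odd values of $N$ determines the characteristic polynomial (Theorem 1). Section 5 gives the complete classification for odd $N$ (Theorem 2). In section 6 we find that the spectra determine the map up to congruence for $L=1$ (Theorem 3), but not for any $L\ge2$ (Theorem 4). Two arithmetic lemmas are proved in the Appendix.

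## 2 Actions and Cayley forms

Write $e(x)=e^{2\pi ix}$ and $\Lambda=\mathbb Z^{2L}$. Split a vector into its momentum and position halves, $m=(m_1,m_2)$, and put
$$\omega(m,m')=m_1\cdot m_2'-m_2\cdot m_1',\qquad \theta(m)=m_1\cdot m_2 .$$
Then
$$\theta(m+m')\equiv\theta(m)+\theta(m')+\omega(m,m')\pmod 2. \tag{2.1}$$
Let $\Gamma_\theta\subset Sp(2L,\mathbb Z)$ be the subgroup that preserves $\theta$ modulo 2. These are the maps that can be quantized for all $N$ with vanishing Floquet angles [1].

We call $A\in\Gamma_\theta$ **regular** if it is diagonalizable over $\mathbb C$ and no eigenvalue is a root of unity. Repeated eigenvalues and irrational elliptic rotations are allowed. Powers of a regular map are regular. We write $\Delta=\Delta_A$ for the discriminant of the minimal polynomial.

The fixed points $y=(A-1)^{-1}m$ are labelled by the group $F_A=\Lambda/(A-1)\Lambda$, of order $|\det(A-1)|$. The **Cayley form** is
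$$\beta_A(m)=\omega(C_Am,m),\qquad C_A=(A+1)(A-1)^{-1}.$$
Up to normalization, it is the quadratic part of the chord generating function of [1]. The adjoint of $A$ with respect to $\omega$ is $A^{-1}$. Hence $C_A$ is skew-adjoint, and $\omega(C_Am,m')$ is symmetric and nondegenerate.

The action of a fixed point is
$$S_A(m)=\tfrac12\omega(y,m)+\tfrac12\theta(m)=\tfrac14\beta_A(m)+\tfrac12\theta(m)\pmod 1. \tag{2.2}$$
By (2.1),
$$S_A(m+m')-S_A(m)-S_A(m')\equiv\omega(y,m')\pmod 1,$$
and $S_A$ vanishes on $(A-1)\Lambda$. So $S_A$ is a nondegenerate quadratic form on $F_A$. Its Gauss sums factor over the primary components $F_{A,p}$:
$$G_A(N)=\sum_{m\in F_A}e(NS_A(m))=\prod_pG_{A,p}(N).$$

Expanding the square gives
$$|G_A(N)|^2=|F_A|\sum_{m\in F_A,\ Nm=0}e(NS_A(m)).$$
For such $m$, the vector $k=Ny$ is integral, and
$$Ak=k+Nm,\qquad 2NS_A(m)\equiv\omega(k,m)+N\theta(m)\pmod 2. \tag{2.3}$$
The last expression is even in two cases:

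- $N$ is odd, because $\theta(Ak)\equiv\theta(k)$;
- $N$ is even, $2^a\,\|\,N$ and $A\equiv1\pmod{2^{a+1}}$, because then $m\in2\Lambda$.

In both cases
$$|G_A(N)|^2=|F_A|\cdot\#\ker(A-1 \bmod N). \tag{2.4}$$

Now let $p$ be an odd prime and $\Lambda_p=\mathbb Z_p^{2L}$. A nondegenerate $\mathbb Q_p$-valued form on $\Lambda_p$ can be diagonalized as $\sum_i a_ip^{-s_i}x_i^2$, with units $a_i$. The numbers
$$r_s=\#\{i:s_i=s\},\qquad \eta_s=\prod_{s_i=s}\Big(\frac{a_i}{p}\Big)\qquad(s\in\mathbb Z)$$
are complete invariants under $GL(2L,\mathbb Z_p)$ [14, Ch. 8]. In an orthogonal sum the $r_s$ add and the $\eta_s$ multiply. We call the invariants with $s\ge1$ the **polar part** of the form.

The term $\theta/2$ does not affect $G_{A,p}$. For $N=p^ku$ with $p\nmid u$, the classical Gauss evaluation gives
$$G_{A,p}(N)=|F_{A,p}|\prod_{s>k}p^{-r_s(s-k)/2}\prod_{\substack{s>k\\ s-k\text{ odd}}}\eta_s\Big(\Big(\frac up\Big)\epsilon_p\Big)^{r_s}. \tag{2.5}$$
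Here $r_s,\eta_s$ are the invariants of $\beta_A$, and $\epsilon_p=1$ or $i$ according as $p\equiv1$ or $3\pmod4$. Comparison with (2.4) at $N=1$ shows that $\sum_{s\ge1}sr_s=v_p(|F_A|)$. Therefore
$$G_{A,p}(N)/G_{A,p}(1)=\Big(\frac Np\Big)^{v_p(\det(A-1))}\qquad(p\nmid 2N). \tag{2.6}$$

## 3 The trace formula and feline invariance

For $\hbar=1/2\pi N$, the Weyl translations of $L^2(\mathbb R^L)$ satisfy
$$T(\xi)T(\xi')=e(N\omega(\xi,\xi')/2)\,T(\xi+\xi').$$
By (2.1), the operators $D(m)=(-1)^{N\theta(m)}T(m)$ form a representation of $\Lambda$. The Hilbert space $\mathcal H_N$ of the torus consists of the tempered distributions fixed by every $D(m)$. It has dimension $N^L$, and the operators $T(k/N)$, $k\in\Lambda$, act on it irreducibly [1, 2].

Each symplectic matrix $A$ has a metaplectic operator $\hat A$, unique up to a phase, with $\hat AT(\xi)\hat A^{-1}=T(A\xi)$ [15]. For $A\in\Gamma_\theta$ it preserves $\mathcal H_N$, and its restriction is the unitary propagator $U_N(A)$.

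We fix the phase as follows. For $N=1$ we require $\hat A$ to act trivially on the line $\mathcal H_1$. We then transport $\hat A$ to every other $N$ by the dilation that changes $\hbar$. With this choice $U_N(AB)=U_N(A)U_N(B)$. Put $t_N(A)=\operatorname{Tr}U_N(A)$.

The maps $A$ and $B$ are **isospectral at $N$** if the eigenvalues of their propagators agree, with multiplicity, up to a common phase. Equivalently, there is a phase $c_N$ such that
$$t_N(A^n)=c_N^n\,t_N(B^n)\qquad\text{for all }n\ge1. \tag{3.1}$$
This does not depend on the normalization. They are **strictly isospectral at $N$** if one can take $c_N=1$.

The following is the exact trace formula of [1, 3], in this normalization.

**Proposition 1.** *For regular $A$ and every $N\ge1$,*
$$t_N(A)=G_A(N)/G_A(1). \tag{3.2}$$

**Proof.** Let $|x\rangle=T(x)|0\rangle$ be the Gaussian coherent states, so that $N^L\int|x\rangle\langle x|\,dx=1$. Let $\Pi=\sum_{m\in\Lambda}D(m)$. Folding the resolution of the identity onto the unit cube $\Box$ gives
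$$\psi=N^L\int_\Box\Pi|x\rangle\langle x|\psi\rangle\,dx\qquad(\psi\in\mathcal H_N).$$
Since $\hat A$ commutes with $\Pi$,
$$t_N(A)=N^L\int_\Box\sum_{m\in\Lambda}\langle x|D(m)\hat A|x\rangle\,dx .$$
The summand has Gaussian decay in $m+(A-1)x$, so all the sums and integrals below converge absolutely.

Replacing $x$ by $x+k$, with $k\in\Lambda$, has the same effect as replacing $m$ by $m+(A-1)k$. Unfolding the integral, we obtain
$$t_N(A)=\sum_{m\in F_A}I(D(m)\hat A),\qquad I(X)=N^L\int_{\mathbb R^{2L}}\langle x|X|x\rangle\,dx .$$
The functional $I$ is unchanged when $X$ is conjugated by a translation. For $m=(A-1)y$ we have
$$T(-y)\hat AT(y)=e(-N\omega(y,m)/2)\,T(m)\hat A .$$
Hence $I(D(m)\hat A)=e(NS_A(m))\,I(\hat A)$, and $t_N(A)=I(\hat A)G_A(N)$.

Rescaling $x$ by $\sqrt N$ shows that $I(\hat A)$ does not depend on $N$. At $N=1$ the trace is 1, so $I(\hat A)=1/G_A(1)$. ∎

In the two cases where (2.4) holds, we obtain
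$$|t_N(A)|^2=\#\ker(A-1\bmod N). \tag{3.3}$$

**Corollary 1.** *Regular maps $A,B$ are strictly isospectral at every $N$ if and only if, for each $n$, the fixed points of $A^n$ and $B^n$ have the same multiset of actions modulo 1.*

**Proof.** Sufficiency follows from (3.2). Conversely, for sufficiently divisible $N$ we have $t_N(A^n)=|F_{A^n}|/G_{A^n}(1)=\overline{G_{A^n}(1)}$. So $G_{A^n}(1)=G_{B^n}(1)$, and then $G_{A^n}(N)=G_{B^n}(N)$ for all $N$. Fourier inversion recovers the actions. ∎

We also need the standard congruence form of feline invariance.

**Proposition 2.** *Let $A,B\in\Gamma_\theta$ be conjugate in $Sp(2L,\mathbb Z/N)$ with $N$ odd, or in $Sp(2L,\mathbb Z/2N)$ with $N$ even. Then they are isospectral at $N$.*

**Proof.** Reduction from $Sp(2L,\mathbb Z)$ is surjective for every modulus. So the conjugating matrix lifts to an integer symplectic matrix $h$, with $h\equiv1\pmod2$ if $N$ is odd. For even $N$ we have $D(m)=T(m)$. In both cases $\hat h$ preserves $\mathcal H_N$.

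Put $E=hAh^{-1}B^{-1}$ and write $Ek=k+Nm$. On $\mathcal H_N$,
$$T(Ek/N)=(-1)^{\omega(k,m)+N\theta(m)}\,T(k/N).$$
The sign is $+1$ by the argument following (2.3). By irreducibility, $\hat E$ is a scalar on $\mathcal H_N$. ∎

## 4 The spectrum and the characteristic polynomial

**Theorem 1.** *Let $A$ and $B$ be regular cat maps with $L$ degrees of freedom.*

**(a)** *If they have the same characteristic polynomial, they are isospectral at every $N$ coprime to $2\Delta$.*

**(b)** *Otherwise, there is $\delta>0$ such that they are isospectral at only $O(X(\log X)^{-\delta})$ odd values $N\le X$. They also fail to be isospectral at a set of primes of positive lower density.*

**(c)** *If $A^k$ and $B^k$ have different characteristic polynomials for every $k\ge1$, the set of all $N$ at which $A$ and $B$ are isospectral has density zero.*

**Proof.** Part (a) follows from Lemma A.1, the Chinese remainder theorem and Proposition 2.

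For (b), let $\Gamma$ be the multiplicative group generated by the eigenvalues of both maps. Let $\nu(\lambda)$ be the multiplicity of $\lambda$ for $A$ minus its multiplicity for $B$. Then $\nu\ne0$ and $\nu(\lambda)=\nu(\lambda^{-1})$. We first find a character $\psi$ of $\Gamma$, of finite order, such that
$$\sum_{\lambda\in\ker\psi}\nu(\lambda)\ne0. \tag{4.1}$$

Choose $\lambda_0$ in the support of $\nu$ for which the cyclic group $\langle\lambda_0\rangle$ is maximal. All eigenvalues have infinite order. So, for $\lambda$ in the support, $\lambda_0\in\langle\lambda\rangle$ only when $\lambda=\lambda_0^{\pm1}$. Each $\Gamma/\langle\lambda\rangle$ is residually finite, so this remains true in a suitable finite quotient $\bar\Gamma$ of $\Gamma$.

Averaging over the characters of $\bar\Gamma$ gives
$$\frac1{|\bar\Gamma|}\sum_\psi\psi(\lambda_0)\sum_{\lambda\in\ker\psi}\nu(\lambda)
=\sum_{\lambda:\ \bar\lambda_0\in\langle\bar\lambda\rangle}\frac{\nu(\lambda)}{|\langle\bar\lambda\rangle|}
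=\frac{2\nu(\lambda_0)}{|\langle\bar\lambda_0\rangle|}\ne0 .$$
This proves (4.1) for some $\psi$.

Lemma A.2 now supplies a set $\mathcal P$ of primes of positive lower density. For each $p\in\mathcal P$ there are a prime $\mathfrak p$ above $p$ and an exponent $n$ such that $\lambda^n\equiv1\pmod{\mathfrak p}$ exactly when $\lambda\in\ker\psi$. Discard the primes dividing $2\Delta_A\Delta_B$. Both matrices are then semisimple modulo $p$, and (4.1) gives
$$\dim\ker(A^n-1\bmod p)\ne\dim\ker(B^n-1\bmod p).$$

Suppose that $N$ is odd and that some $p\in\mathcal P$ divides $N$ exactly once. By (3.3), the integers $|t_N(A^n)|^2$ and $|t_N(B^n)|^2$ contain different powers of $p$. Thus $A$ and $B$ are not isospectral at $N$. In particular this applies to $N=p$.

The indicator of the integers with no such prime factor is multiplicative and bounded by 1. The standard mean value bound [16, Theorem 01] shows that their number up to $X$ is
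$$O\Big(X\exp\Big(-\sum_{p\in\mathcal P,\ p\le X}\frac1p\Big)\Big).$$
This proves (b).

For (c), fix $a\ge1$ and choose $k$ with $A^k\equiv B^k\equiv1\pmod{2^{a+1}}$. Formula (3.3) applies to all powers of $A^k$ and $B^k$ whenever $2^{a+1}\nmid N$. The preceding argument, applied to $A^k$ and $B^k$, shows that the isospectral $N$ of this kind have density zero. The remaining integers have density $2^{-a-1}$, and $a$ is arbitrary. ∎

Thus any positive proportion of the odd values of $N$ determines the Lyapunov exponents and the rotation angles. In particular, it distinguishes the double hyperbolic, mixed and loxodromic types of [1].

### Even values of $N$

The restriction to odd $N$ in (b) is necessary. Take
$$A=\begin{pmatrix}1&2\\4&9\end{pmatrix},\qquad N\equiv2\pmod4,\qquad w=(0,1).$$
On $\mathcal H_N$, the operator $T(w/2)$ commutes with $U_N(-1)$, because $T(w)=1$ there. It anticommutes with $U_N(A)$, because $Aw/2=w/2+(1,4)$ and $\omega(w,(1,4))=-1$.

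Hence $t_N(A^n)=t_N((-A)^n)=0$ for odd $n$, while the even powers of $A$ and $-A$ coincide. These two maps have different characteristic polynomials, yet they are strictly isospectral at every $N\equiv2\pmod4$.

## 5 Classification of isospectral cat maps

A feline transformation changes the Cayley forms of all the iterates by one symplectic substitution. We now show that the spectra retain only the class of each form under arbitrary invertible substitutions, one prime at a time.

Fix an odd prime $p$. Group the eigenvalues according to the multiplicative order $d$ of their reductions in $\overline{\mathbb F}_p$. By Hensel's lemma this splits the characteristic polynomial over $\mathbb Z_p$ into reciprocal factors that are coprime modulo $p$. Accordingly,
$$\Lambda_p=\bigoplus_dW_d,$$
where the $W_d$ are $A$-invariant and mutually orthogonal for $\omega$. Every $d$ is prime to $p$.

Let $b_{d,n}$ be the equivalence class of $\beta_{A^n}$ on $W_d$. The restriction of $\omega$ to $W_d$ is unimodular and alternating, so its determinant is the square of a unit. Consequently,
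$$\det b_{d,n}=\prod_{\lambda\text{ of order }d}\frac{\lambda^n+1}{\lambda^n-1}\qquad\text{up to squares of units}. \tag{5.1}$$
The rank and determinant of $b_{d,n}$ therefore depend only on the characteristic polynomial.

Let $j_p$ be the least integer with $p^{j_p}\ge2L$. Since $A^d-1$ is nilpotent on $W_d/pW_d$, we have $A^{dp^{j_p}}\equiv1\pmod p$ on $W_d$.

**Lemma 1.**

1. *If $d\mid n$, then $b_{d,rn}=r^{-1}b_{d,n}$ for every $r\ge1$ prime to $p$. The same holds for $r=p$ if $A^n\equiv1\pmod p$ on $W_d$.*
2. *If $d\nmid n$ and $d\mid2n$, then $b_{d,n}$ is the negative of the dual form of $2b_{d,2n}$.*
3. *If $d\nmid2n$, then $b_{d,n}$ is unimodular.*

*Hence the characteristic polynomial and the classes $b_{d,dp^j}$, $0\le j\le j_p$, determine every $b_{d,n}$.*

**Proof.** We use one observation twice. Let $C$ be skew-adjoint. Let $Y$ be an integral self-adjoint operator that commutes with $C$ and is nilpotent modulo $p$. Since $p$ is odd, the binomial series $R=(1+Y)^{1/2}$ converges to an invertible integral self-adjoint operator, and
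$$\omega(C(1+Y)m,m)=\omega(CRm,Rm). \tag{5.2}$$

For part 1, put $u=A^n|_{W_d}$. The operator
$$rC_{u^r}C_u^{-1}=r(u^r+1)(u+1)^{-1}(1+u+\dots+u^{r-1})^{-1}$$
is self-adjoint, being a quotient of commuting skew-adjoint operators. If $p\nmid r$, it is congruent to 1 modulo the ideal $(p,u-1)$ of $\mathbb Z_p[u]$. If $r=p$ and $u\equiv1\pmod p$, then
$$1+u+\dots+u^{p-1}=\sum_{i=1}^p\binom pi(u-1)^{i-1}\equiv p\pmod{p^2},$$
so the operator is congruent to 1 modulo $p$. In both cases (5.2) applies.

For part 2, the operator $C=C_{A^n}$ is integral on $W_d$ and nilpotent modulo $p$. We have
$$2C_{A^{2n}}=C^{-1}(1+C^2).$$
By (5.2), $2b_{d,2n}$ is the class of $\omega(C^{-1}m,m)$. Let $J$ be the Gram matrix of $\omega$ on $W_d$. Then $J^t(C^tJ)^{-1}J=-C^{-t}J$, so this form is the negative of the dual of $\omega(Cm,m)$.

In part 3, both $A^n+1$ and $A^n-1$ are invertible on $W_d$. A unimodular form is determined by its rank and determinant, so the last assertion follows from (5.1). ∎

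**Theorem 2.** *For regular cat maps $A$ and $B$ with $L$ degrees of freedom, the following are equivalent.*

**(a)** *$A$ and $B$ are isospectral at every odd $N$.*

**(b)** *They have the same characteristic polynomial, and $\beta_{A^n}$ is equivalent to $\beta_{B^n}$ under $GL(2L,\mathbb Z_p)$ for every odd prime $p$ and every $n\ge1$.*

**(c)** *They have the same characteristic polynomial, and this equivalence holds for the finitely many pairs $(p,n)$ with*
$$p\mid\Delta,\quad p\text{ odd},\qquad n=dp^j,\quad 0\le j\le j_p,$$
*where $d$ is the order of an eigenvalue modulo $p$.*

**Proof.** By Theorem 1, all three statements include equality of the characteristic polynomials. We assume it throughout.

*Step 1: the polar parts in the finite list imply (b).* For $p\nmid2\Delta$, Lemma A.1 gives (b). Let $p\mid\Delta$ be odd, and suppose that the polar parts of $\beta_{A^n}$ and $\beta_{B^n}$ agree for the values of $n$ in (c). We show by induction on $d$ that the classes $b_{d,dp^j}$ agree for $0\le j\le j_p$.

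For $n=dp^j$, the operator $A^n-1$ is invertible on $W_{d'}$ unless $d'\mid d$. So only these summands contribute to the polar part. Those with $d'<d$ agree for $A$ and $B$, by the induction hypothesis and part 1 of Lemma 1. Cancelling them, we find that the polar parts of $b_{d,n}$ agree.

On $W_d$ the operator $A^n+1$ is invertible, so $b_{d,n}$ has no component with $s<0$. Its component with $s=0$ is fixed by the total rank and by (5.1). This completes the induction, and Lemma 1 gives (b). In particular, (b) and (c) are equivalent.

*Step 2: separating the primes.* For odd $N$ the traces do not vanish, by (3.3). Put
$$\rho_p(N,n)=\frac{G_{A^n,p}(N)\,G_{B^n,p}(1)}{G_{A^n,p}(1)\,G_{B^n,p}(N)} .$$
By (3.2) and (2.6),
$$\frac{t_N(A^n)}{t_N(B^n)}=\rho_2(N,n)\prod_{p\mid N}\rho_p(N,n). \tag{5.3}$$

The factor $\rho_2(N,n)$ depends only on $N$ modulo 8. Indeed, a 2-adic unit congruent to 1 modulo 8 is a square, and can be absorbed into the summation variable.

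Choose a prime $\ell\equiv N\pmod8$ with $\ell\nmid2\Delta$. Lemma A.1 gives $\rho_\ell(\ell,n)=1$, and Theorem 1(a) gives isospectrality at $\ell$. Applying (5.3) at $\ell$, we conclude that $\rho_2(N,n)=\kappa^n$ for a phase $\kappa$ independent of $n$. Therefore:

> $A$ and $B$ are isospectral at an odd $N$ if and only if $\prod_{p\mid N}\rho_p(N,n)=z^n$ for some phase $z$ and all $n\ge1$.

Under (b), every factor in this product is 1 by (2.5). So (b) implies (a).

*Step 3: (a) determines all the polar parts.* Assume (a) and fix an odd prime $p$. Step 2 gives phases $z_k$ with $\rho_p(p^k,n)=z_k^n$. By (2.5),
$$\left|\frac{G_{A^n,p}(p^k)}{G_{A^n,p}(1)}\right|^2=p^{\sum_{s\ge1}\min(s,k)\,r_s}.$$
Taking second differences in $k$ shows that the ranks $r_s$, $s\ge1$, are the same for $A^n$ and $B^n$. With $\delta_s=\eta_s(A^n)\eta_s(B^n)$, formula (2.5) becomes
$$z_k^n=\prod_{\substack{s>k\\ s-k\text{ odd}}}\delta_s\ \prod_{\substack{s\ge1\\ s\text{ odd}}}\delta_s . \tag{5.4}$$
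In particular $z_k=\pm1$.

To exclude the minus sign, fix $k$ and take $n=p^j$ so large that $A^n$ and $B^n$ are congruent to 1 modulo $p^{k+1}$ on their respective summands $W_1$. The polar part is then exactly $b_{1,n}$, and all its components have $s>k$.

- For even $k$, the two products in (5.4) coincide, so the right side is 1.
- For odd $k$, the right side is $\prod_{s\ge1}\delta_s$. This is the Legendre symbol of the ratio of the two determinants on $W_1$, which is 1 by (5.1).

Since $n$ is odd, $z_k=1$.

Now let $n$ be arbitrary. Taking $k$ large in (5.4) shows that the second product is 1. The first product is then 1 for every $k\ge0$. Dividing its values at $k$ and $k+2$ gives $\delta_{k+1}=1$. So all the polar parts agree, and Step 1 gives (b). ∎

The spectra therefore contain very little information beyond the characteristic polynomial.

**Corollary 2.** *The regular cat maps with a given characteristic polynomial form at most $O_{L,\varepsilon}(|\Delta|^\varepsilon)$ classes under isospectrality at all odd $N$, for every $\varepsilon>0$.*

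**Proof.** Each odd prime $p\mid\Delta$ contributes $O_L(1)$ classes $b_{d,dp^j}$. Put $v=v_p(\Delta)$, and extend scalars to the integers of a splitting field.

The eigenprojections of $A$ become integral after multiplication by $\Delta$. Thus $W_d$ lies between a direct sum $W'$ of eigenlattices and $\Delta W'$. It follows that the ordered elementary exponents of $C_{A^n}$ on $W_d$ differ by at most $v$ from the ordered valuations of its eigenvalues.

Each class therefore has at most $(2v+1)^{2L}2^{2L}$ possible values. The product over $p\mid\Delta$ is bounded by a power, depending only on $L$, of the number of divisors of $\Delta$. ∎

## 6 One and several degrees of freedom

When $L=1$, the Cayley forms of all the iterates are multiples of a single binary form. This leads to rigidity, including at the prime 2.

**Theorem 3.** *Two hyperbolic maps $A,B\in\Gamma_\theta\subset SL(2,\mathbb Z)$ are isospectral at every $N$ if and only if they are conjugate in $SL(2,\mathbb Z/N)$ for every $N$.*

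**Proof.** Sufficiency is Proposition 2. Conversely, Theorem 1 shows that $A$ and $B$ have the same trace $\tau$.

Put $N_0=2|\tau-2|$. For every multiple $N$ of $N_0$, (2.2) gives $G_A(N)=G_B(N)=|\tau-2|$. So the phase in (3.1) is the constant $c=G_B(1)/G_A(1)$.

Fix $n$. Taking $N$ sufficiently divisible in (3.1) gives $G_{B^n}(1)=c^nG_{A^n}(1)$. It follows that $G_{A^n}(N)=G_{B^n}(N)$ for all multiples $N$ of $N_0$. By Fourier inversion, $N_0S_{A^n}$ and $N_0S_{B^n}$ take the same values modulo 1.

Let $Q_A(m)=\omega(Am,m)$, an integral binary form of discriminant $\tau^2-4$. If $\lambda$ is an eigenvalue of $A$, then
$$C_{A^n}=\gamma_n(A-A^{-1}),\qquad \gamma_n=\frac{\lambda^n+1}{(\lambda^n-1)(\lambda-\lambda^{-1})}\in\mathbb Q .$$
Since $N_0$ is even, $N_0S_{A^n}\equiv\frac12N_0\gamma_nQ_A\pmod1$.

For any prime $p$, we can make $\lambda^n$ congruent to 1 modulo an arbitrarily high power of $p$. Then $v_p(\gamma_n)\to-\infty$. So $Q_A$ and $Q_B$ take the same values modulo every power of $p$. By compactness, $Q_A(\Lambda_p)=Q_B(\Lambda_p)$.

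Choose a common value $a$ of least valuation. It is attained at primitive vectors, and it divides the coefficients of both forms. A substitution in $SL(2,\mathbb Z_p)$ brings either form to
$$a(x^2+b'xy+c'y^2).$$
A shear makes $b'=0$ if $p$ is odd, and $b'\in\{0,1\}$ if $p=2$. The equation $b'^2-4c'=(\tau^2-4)/a^2$ then determines both $b'$ and $c'$.

Hence $Q_A=Q_B\circ h=Q_{h^{-1}Bh}$ for some $h\in SL(2,\mathbb Z_p)$. Since $Q_A$ determines $A-A^{-1}=2A-\tau$, we obtain $A=h^{-1}Bh$. The Chinese remainder theorem completes the proof. ∎

### The Hannay–Berry map

For $A=\begin{pmatrix}2&1\\3&2\end{pmatrix}$ we have $\beta_A=y^2-3x^2$ and $\beta_{A^{-1}}=-\beta_A$. These forms are inequivalent at $p=3$. So $A$ and $A^{-1}$ are isospectral at all $N$ coprime to 6, but not at all odd $N$.

The two maps have the same periodic points on every lattice. It is the phases of the traces that separate them.

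### Loxodromic families

For $L\ge2$, a quadratic form and the eigenvalues no longer determine the matrix up to congruence.

**Theorem 4.** *For every $L\ge2$ and $M\ge1$ there are regular hyperbolic cat maps $A_0,\dots,A_M$ that are strictly isospectral at every $N\ge1$, but are pairwise non-conjugate even in $GL(2L,\mathbb Z/3^{2M+2})$. For $L=2$ they can be taken loxodromic, with irreducible characteristic polynomial.*

**Proof.** First let $L=2$. For $0\le j\le M$, put
$$P=6\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
R_j=6\begin{pmatrix}9^j&1\\1&-9^{2M-j}\end{pmatrix},\qquad
A_j=\begin{pmatrix}1&P\\0&1\end{pmatrix}\begin{pmatrix}1&0\\R_j&1\end{pmatrix}.$$
These matrices are symplectic and congruent to 1 modulo 6, so they belong to $\Gamma_\theta$. Direct multiplication gives
$$A_j+A_j^{-1}-38=36\left[\begin{pmatrix}0&-9^{2M-j}\\9^j&0\end{pmatrix}\oplus\begin{pmatrix}0&9^j\\-9^{2M-j}&0\end{pmatrix}\right]. \tag{6.1}$$

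The eigenvalues solve $\lambda+\lambda^{-1}=38\pm36\cdot9^M i$, independently of $j$. They form a loxodromic quartet. The field $\mathbb Q(\lambda)$ contains $i$. It is larger than $\mathbb Q(i)$, because $\lambda$ is a unit of infinite order. So the characteristic polynomial is irreducible.

The largest power of 3 dividing the matrix (6.1) is $3^{2j+2}$. Divisibility of this matrix is preserved by conjugation, which proves the non-conjugacy.

It remains to compare the local Gauss sums. Put $h=\operatorname{diag}(3^j,3^{-j})$ and $H=h^{-1}\oplus h$. The matrix $H$ preserves both $\omega$ and $\theta$, and $HA_0H^{-1}=A_j$. It is invertible over $\mathbb Z_p$ for every $p\ne3$, including $p=2$. Hence
$$G_{A_j^n,p}(N)=G_{A_0^n,p}(N)\qquad(p\ne3).$$

At $p=3$, we have $A_j\equiv1\pmod3$ and
$$\det(A_j-1)=6^4(1+9^{2M}).$$
Thus $(A_j-1)/3$ is invertible over $\mathbb Z_3$, and $3\beta_{A_j}$ is unimodular. By (5.1) its determinant does not depend on $j$, so neither does its class. Part 1 of Lemma 1, with $d=1$, extends this to every iterate. The Gauss sums at 3 therefore agree as well, and (3.2) proves strict isospectrality.

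For $L>2$, take the direct sum with $L-2$ copies of $\begin{pmatrix}37&6\\6&1\end{pmatrix}$. Gauss sums multiply under direct sums. The expression $A+A^{-1}-38$ vanishes on the added blocks, so the same invariant separates the maps. ∎

## 7 Conclusions

Feline invariance says that conjugate cat maps have equal spectra. For regular maps we have found what equality of the spectra implies in return.

- A positive proportion of the odd values of $N$ determines the characteristic polynomial.
- All the odd values together determine, in addition, exactly a finite list of local classes of Cayley forms.
- All values of $N$ determine the congruence conjugacy class when $L=1$. For every $L\ge2$, arbitrarily many such classes can share all their spectra.

We have worked with vanishing Floquet angles and diagonalizable matrices. For $L\ge2$, the criterion that includes even $N$ is Corollary 1. It concerns the normalized propagators and involves all periods, and we have not reduced it to a finite list at the prime 2.

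## Appendix A. Two arithmetic lemmas

The first lemma is a standard consequence of the classification of unimodular Hermitian forms.

**Lemma A.1.** *Regular maps with the same characteristic polynomial are conjugate in $Sp(2L,\mathbb Z_p)$ for every $p\nmid2\Delta$.*

**Proof.** Let $f$ be the common minimal polynomial. The ring $\mathcal O=\mathbb Z_p[x]/(f)$ is a product of unramified discrete valuation rings, with involution $x\mapsto x^{-1}$. Letting $x$ act as $A$ makes $\Lambda_p$ free over each factor, with ranks given by the eigenvalue multiplicities.

The roots $\lambda$ and $\lambda^{-1}$ are distinct modulo $p$, so $x-x^{-1}$ is a unit. The trace pairing of $\mathcal O$ is perfect. Hence
$$\omega=\operatorname{Tr}_{\mathcal O/\mathbb Z_p}\big((x-x^{-1})\,\mathcal B\big)$$
for a unique unimodular Hermitian form $\mathcal B$.

On two factors exchanged by the involution, $\mathcal B$ is a perfect pairing and is determined by its rank. On a stable factor, the involution belongs to an unramified quadratic extension. There $\mathcal B$ can be diagonalized, and every unit of the fixed ring is a norm, so the rank again determines it.

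The Hermitian modules of $A$ and $B$ are therefore isomorphic. An isomorphism between them is the required symplectic conjugacy. ∎

The second lemma follows the Kummer-theoretic method used for the support problem [17]. We use the following bounded-index theorem [18].

> Let $u_1,\dots,u_r$ be multiplicatively independent elements of a number field $K$. There is an integer $C\ge1$ such that, whenever $M\mid M'$, the group
> $$\operatorname{Gal}\big(K(\mu_{M'},u_1^{1/M},\dots,u_r^{1/M})/K(\mu_{M'})\big)\subset\mu_M^r$$
> has index dividing $C$.

Here $\mu_M$ is the group of $M$-th roots of unity.

**Lemma A.2.** *Let $K\subset\mathbb C$ be a number field, $\Gamma\subset K^\times$ a finitely generated group, and $\psi$ a character of $\Gamma$ of finite order. For a set of primes $p$ of positive lower density, there are a prime $\mathfrak p\mid p$ of $K$ and an integer $n\ge1$ such that*
$$\{\lambda\in\Gamma:\lambda^n\equiv1\pmod{\mathfrak p}\}=\ker\psi .$$

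**Proof.** Write $\Gamma=\langle\zeta\rangle\times\langle u_1,\dots,u_r\rangle$, with $\zeta$ a root of unity and the $u_i$ independent. Choose $a\ge1$ with $\psi(\zeta)=\zeta^a$, and roots of unity $z_i$ with $z_i^a=\psi(u_i)$.

Put $E=K(\mu_C,u_1^{1/C},\dots,u_r^{1/C})$. Choose a multiple $M$ of $C$ such that:

- $\zeta\in\mu_M$;
- every $z_i$ lies in $\mu_{M/C}$;
- $E\cap\mathbb Q(\mu_\infty)\subset\mathbb Q(\mu_M)$.

Let $E'=K(\mu_{M^2},u_1^{1/M},\dots,u_r^{1/M})$. By the third condition, there is $\sigma\in\operatorname{Gal}(E'/E)$ that acts on $\mu_{M^2}$ by the exponent $1+M$. Since $\sigma$ fixes $E$, the ratios $\sigma(u_i^{1/M})/u_i^{1/M}$ belong to $\mu_{M/C}$.

By the bounded-index theorem, $\operatorname{Gal}(E'/K(\mu_{M^2}))$ contains $\mu_{M/C}^r$. Multiplying $\sigma$ by an element of this group, we can make these ratios equal to the $z_i$.

By the Chebotarev theorem, a positive density of the degree-one primes $\mathfrak p$ of $K$ lie below a prime $\mathfrak P$ of $E'$ with Frobenius element $\sigma$. Apart from finitely many exceptions, these satisfy
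$$p\equiv1+M\pmod{M^2},\qquad u_i^{(p-1)/M}\equiv z_i\pmod{\mathfrak P},\qquad \zeta^{(p-1)/M}=\zeta .$$
With $n=a(p-1)/M$, we obtain $\lambda^n\equiv\psi(\lambda)\pmod{\mathfrak P}$ for every $\lambda\in\Gamma$. The values of $\psi$ lie in $\mu_M$, whose elements remain distinct modulo $\mathfrak P$. This proves the lemma. ∎
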